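\documentclass[aps,prd,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}

\title{The Self-Force in Curved Spacetime as the Classical Limit of Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the scalar, electromagnetic and gravitational self-forces from renormalized quantum field theory on a globally hyperbolic spacetime, with no symmetry or weak-field assumption. The particle is a quantum of a massive scalar field, and the ultraviolet regulator is removed before $\hbar\to0$. At second order in the coupling, its position shift equals the classical one up to $O(\hbar\ln^2\hbar)$. Emission gives the radiative Green's function. Forward scattering, which is cancelled by the mass counterterm in flat spacetime, gives the time-symmetric half of the tail.
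\end{abstract}

\maketitle

\section{Introduction}

A particle that carries charge or mass is acted on by the field it generates. In curved spacetime this field also propagates inside the light cone, and the self-force acquires a nonlocal part, the tail. The classical force was found by DeWitt, Brehme and Hobbs for an electric charge~\cite{DBH}, by Mino, Sasaki, Tanaka, Quinn and Wald (MiSaTaQuWa) for a mass~\cite{MSTQW}, and by Quinn for a scalar charge~\cite{Quinn}.

These forces ought to follow from quantum field theory as $\hbar\to0$. Higuchi and Martin showed this in flat spacetime, for potentials depending on one coordinate, by computing the change in position of a wave packet~\cite{HM1}. For time-dependent potentials they then traced the regular and singular Green's functions to emission and forward scattering, and proposed the extension to curved spacetime~\cite{HM2}. Higuchi and Walker treated conformally flat metrics depending only on time, where the force has no tail~\cite{HW}. They expected the tail to come from one-loop diagrams. They also noted that corrections of order $\hbar^{-1}$ could not be excluded in a general spacetime.

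Galley, Hu and Lin obtained the curved-spacetime forces from a worldline influence functional, assuming decoherence and regulating the Green's function~\cite{GHL}. In that approach the particle is not a quantum of a field. Kosmopoulos and Solon used a massive quantum field on the Schwarzschild background and checked the first self-force correction to scattering through order $G^3$~\cite{KS}. (See Refs.~\cite{IT,Moynihan} for plane-wave backgrounds and for a recent $S$-matrix treatment of the position shift.)

In this paper we derive all three forces, with their tails, from the renormalized theory on a general background. The main device is a Kaluza-Klein lift, which turns $\hbar\to0$ into a high-frequency limit in five dimensions. The massive propagator is then controlled at all distances by a single Hadamard condition.

Our signature is $(-+++)$ and our units are rationalized. We set $c$ and the mass of the particle to $1$, so that $\hbar$ is the Compton wavelength. The spacetime $(\mathcal M,g)$ is smooth and globally hyperbolic. It carries a smooth external electromagnetic potential $a$, into which the charge is absorbed. The particle couples to a massless field $\Phi$ through one of the substitutions
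\begin{equation}\label{couplings}
\begin{array}{lll}
\text{scalar:} & \text{mass}\to 1-q\chi\Phi, & j=q,\\
\text{electromagnetic:}\quad & a\to a+e\chi\Phi, & j^\mu=eu^\mu,\\
\text{gravitational:} & g\to g+\kappa\chi\Phi,\qquad & j^{\mu\nu}=\tfrac12\kappa u^\mu u^\nu .
\end{array}
\end{equation}
Here $\chi\in C_c^\infty(\mathcal M)$ is a switching function, $\kappa^2=32\pi G$, and $u$ is the four-velocity. In the gravitational case the background is Ricci flat and $a=0$. The action of a worldline $\gamma:\tau\mapsto z(\tau)$ changes at first order by
\begin{equation}
J(\Phi)=\int d\tau\,\chi\,j\cdot\Phi ,
\end{equation}
and we also write $J$ for the corresponding current. We use the Feynman gauge for photons and the Lorenz gauge for gravitons. The retarded field is $G_{\rm ret}J$, with the gravitational trace reversal included in $G_{\rm ret}$.

Let $G_{\rm rad}=\frac12(G_{\rm ret}-G_{\rm adv})$ and $G_{\rm sym}=\frac12(G_{\rm ret}+G_{\rm adv})$. Near the diagonal,
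\begin{equation}
G_{\rm sym}=\tfrac12\left[U\delta(\sigma)+V\theta(-\sigma)\right],
\end{equation}
where $\sigma$ is the squared geodesic distance and $V$ is smooth and symmetric. Define the symmetric kernel $G_{\rm C}$ to be $\frac12V$ near the diagonal and $G_{\rm sym}$ at chronologically related points. Then, near $\gamma\times\gamma$,
\begin{equation}\label{decomp}
G_{\rm ret}=G_{\rm rad}+G_{\rm C}+G_{\rm S},
\end{equation}
where $G_{\rm S}$ is the singular function of Detweiler and Whiting. Their regular field is
\begin{equation}
\Phi_{\rm R}=(G_{\rm rad}+G_{\rm C})J ,
\end{equation}
and the self-force is the force that $\Phi_{\rm R}$ exerts as an external field~\cite{DW,PPV}. Only $\Phi_{\rm R}$ and its first derivatives on $\gamma$ are needed, so the continuation of $V$ to spacelike separations is immaterial. The wavefront sets of $G_{\rm rad}$ and $G_{\rm C}$ contain only null covectors, while that of $J$ is spacelike. Hence $\Phi_{\rm R}$ is smooth near $\gamma$, even if null geodesics leave $\gamma$ and return to it.

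\section{Classical Position Shift}

Let $\mathcal P$ be the phase space of unperturbed worldlines, and let $b$ be a smooth function on it. The main example is a coordinate of the point where the worldline meets a given Cauchy surface. First-order Hamiltonian perturbation theory gives the difference between the outgoing and incoming values of $b$:
\begin{equation}\label{classical}
\delta b_{\rm cl}=-\{b,J(\Phi)\}\big|_{\Phi=\Phi_{\rm R}}=-\int d\tau\,f_\mu\,\{b,z^\mu\}.
\end{equation}
The bracket is taken at fixed $\Phi$, and $f_\mu=\delta J(\Phi)/\delta z^\mu$. For $b=x^i$ we have $\{b,z^\mu\}=\partial z^\mu/\partial p_i$, which gives the position-shift formula of Ref.~\cite{HM2}. By Eq.~(\ref{decomp}), $\delta b_{\rm cl}=\delta b_{\rm rad}+\delta b_{\rm C}$ with
\begin{equation}\label{parts}
\delta b_{\rm rad}=-\{b,J\}\cdot G_{\rm rad}\cdot J,\qquad
\delta b_{\rm C}=-\{b,J\}\cdot G_{\rm C}\cdot J=-\{b,\mathcal N\},\qquad
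\mathcal N=\tfrac12J\cdot G_{\rm C}\cdot J .
\end{equation}
The dots include spacetime integration. (The Hamiltonian nature of the conservative part is studied in Ref.~\cite{BF}.)

Where $\chi=1$, the force takes its familiar form~\cite{PPV}. For an electric charge it is
\begin{equation}\label{DBHforce}
f^\mu=\frac{e^2}{4\pi}(g^{\mu\nu}+u^\mu u^\nu)\left(\frac23\frac{D^2u_\nu}{d\tau^2}+\frac13R_{\nu\lambda}u^\lambda\right)
+2e^2u_\nu\int_{-\infty}^{\tau^-}d\tau'\,\chi\,\nabla^{[\mu}G_{\rm ret}^{\nu]}{}_{\lambda'}u^{\lambda'} .
\end{equation}
For a mass it is the MiSaTaQuWa force
\begin{equation}\label{Mforce}
f^\mu=-\tfrac12(g^{\mu\nu}+u^\mu u^\nu)(2\nabla_\rho h_{\nu\lambda}-\nabla_\nu h_{\lambda\rho})u^\lambda u^\rho,\qquad h=\kappa\Phi_{\rm R}.
\end{equation}

We shall keep $\chi$ fixed as $\hbar\to0$, so its removal is a classical question. Two observations about it are useful. In both we choose $\nabla\chi$ parallel to $u$ along $\gamma$.

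First, let $b$ be a position coordinate on a Cauchy surface through $z(\tau_1)$, and let $\chi$ fall from $1$ to $0$ on $[\tau_1,\tau_1+\epsilon]$. By dimensional analysis, any term of order $\epsilon^{-2}$ in the force is a vector built from $u$ and $g$ alone. Since $f$ is orthogonal to $u$, this term vanishes, and $f=O(\epsilon^{-1})$ in the interval. The part of $\{b,z\}$ orthogonal to $u$ is $O(\epsilon)$ there, so the interval contributes $O(\epsilon)$. Thus Eq.~(\ref{classical}) tends, as $\epsilon\to0$, to the position shift at $\tau_1$ with the interaction still on.

Second, consider electrodynamics on $\mathbb R^4$ with $g$ Minkowskian and $a=0$ outside a compact set. For early enough $\tau'$, that set lies strictly inside the flat future light cone of $z(\tau')$. The flat retarded Green's function from $z(\tau')$ then solves the curved equation, so this point produces no tail. By reciprocity, late points receive none. On these straight segments $\Phi_{\rm R}$ is parallel to $u$ and $d\Phi_{\rm R}=0$, so the force $e\,[d(\chi\Phi_{\rm R})]_{\mu\nu}u^\nu$ vanishes. Once $\chi=1$ on a long enough segment, $\delta b_{\rm cl}$ is therefore exactly the shift of a charge that is never switched off.

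\section{Quantum Position Shift}

The particle is a quantum of a complex scalar field whose action, divided by $\hbar$, is
\begin{equation}
-\hbar^{-2}\int\varphi^\dagger P\varphi,\qquad P=(-i\hbar\nabla-a)^2+1+\hbar^2\xi R .
\end{equation}
The substitutions (\ref{couplings}) add to $P$ a term $\mathcal V[\chi\Phi]$ linear in $\Phi$, together with higher-order terms. On the mass shell the principal symbol of $\mathcal V[\chi\Phi]$ is $-2\chi\,j\cdot\Phi$.

Give $\mathcal M\times S^1$ the globally hyperbolic Kaluza-Klein metric
\begin{equation}
\hat g=g+(d\theta+a)^2,\qquad \theta\sim\theta+2\pi .
\end{equation}
We let $\hbar\to0$ through the values $1/n$, the unit of length being arbitrary. Then $\hbar^{-2}P$ is the operator $-\hat\Box+\xi R$ acting on $\varphi(x)e^{in\theta}$, and worldlines lift to null geodesics. Similarly, $\hbar^{-2}\mathcal V$ lifts to an $\hbar$-independent vertex with at most two derivatives in total.

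We take the massive vacua for all $n$ to be the Fourier components of one pure, quasi-free, $\theta$-invariant Hadamard state on $\mathcal M\times S^1$. This expresses the requirement that the vacuum be regular uniformly in $\hbar$. Such states exist by the deformation argument of Ref.~\cite{FNW}: deform the past to an ultrastatic background with $a=0$ and a positive constant potential, and propagate its ground state. We write
\[
\Delta^+=\la\varphi(x)\varphi^\dagger(y)\ra,\qquad \Delta^-=\la\varphi^\dagger(y)\varphi(x)\ra,\qquad \Delta^F=\la T\varphi(x)\varphi^\dagger(y)\ra ,
\]
and use the same symbols for their lifts.

For the massless field let $\la\Phi(x)\Phi(y)\ra=\hbar W(x,y)$, where $W$ is any $\hbar$-independent Hadamard two-point function. Its positivity is not needed. With $G_F=i\la T\Phi\Phi\ra/\hbar$ we have
\begin{equation}\label{Wid}
W(x,y)-W(y,x)=-2iG_{\rm rad}(x,y),\qquad {\rm Re}\,G_F=G_{\rm sym}.
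\end{equation}
The Hadamard condition has two equivalent forms~\cite{Had}. The first says that the wavefront sets of $\Delta^+$ and $W$ consist of pairs of null covectors joined by a null geodesic, with positive frequency in the first argument. The second says that, near the diagonal,
\begin{equation}\label{Hform}
\Delta^F=\hat U\,(\Gamma+i0)^{-3/2}+\text{smooth},\qquad
G_F=\frac{U_0}{\sigma+i0}+U_1\ln(\sigma+i0)+\text{smooth}.
\end{equation}
Here $\Gamma$ is the squared geodesic distance of $\hat g$, and $\hat U$, $U_0$, $U_1$ are smooth.

Define the vertex operator $M[\Phi]=\int M(x)\cdot\Phi(x)$ on one-particle wave functions by
\begin{equation}
\la\psi',M[\Phi]\psi\ra=-\hbar^{-1}\int\bar\psi'\,\mathcal V[\chi\Phi]\psi .
\end{equation}
For a one-particle observable $B$, the emission process gives the operator
\begin{equation}
E[B]=\hbar^{-1}\iint W(x,y)\,M(x)\,B\,M(y).
\end{equation}
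The kernel of $E[1]$ contains $\Delta^+(x,y)W(x,y)$. Replacing this product by $\Delta^-(x,y)W(y,x)$ gives an operator $E_{\rm p}$, which describes emission accompanied by pair creation. The forward-scattering operator $\Sigma$ is given by
\begin{equation}\label{Sigma}
\la\psi',\Sigma\psi\ra=\hbar\int\bar\psi'K\psi,\qquad
K=\hbar^{-4}\,\mathcal V_x\mathcal V_y\,(\Delta^FG_F)+\text{contact terms}.
\end{equation}
Tadpole diagrams only displace the background. At this order they include all effects of the graviton self-coupling and of ghosts. We cancel them with a counterterm linear in $\Phi$, as in Ref.~\cite{HW}, so that the background is the mean field in the absence of the particle.

The lifted kernel $K(X,X')$ is independent of $\hbar$ and is unambiguous for $X\ne X'$. Renormalization is its extension to $X=X'$. Describe $X'=(y,\theta')$ relative to $X=(x,\theta)$ by $Z=(w,\vartheta)$. Here $w$ is the normal coordinate of $y$ about $x$, and $\vartheta=\theta'-\theta+\int_x^ya$, with the integral taken along the geodesic. We allow any extension that obeys the unitarity relation
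\begin{equation}\label{unitarity}
i(\Sigma-\Sigma^\dagger)+E[1]+E_{\rm p}=0
\end{equation}
and has the covariant scaling expansion
\begin{equation}\label{scaling}
r^9K(X,rZ)=K_0(Z)+rK_1(Z)+O(r^2\ln^2r),\qquad r\to0 .
\end{equation}
The expansion is in the sense of distributions on $\mathbb R^5$, and holds together with all $X$-derivatives. The term $K_0$ is $\chi^2$ times a Lorentz-invariant distribution. The term $K_1$ is linear in $\chi\nabla\chi$ and $\chi^2da$, with Lorentz-covariant coefficients. Both are otherwise independent of the background, and they depend on $r$ only through $\ln r$ times derivatives of $\delta(Z)$.

Such extensions are provided by the standard construction~\cite{Ren}. For $Z\neq0$, Eq.~(\ref{scaling}) follows from Eq.~(\ref{Hform}), because the curvature and the states first enter at relative order $r^2$. A homogeneous covariant distribution has a covariant extension that is homogeneous up to logarithms of the stated form. The remainder is extended by subtracting the second-order Taylor polynomial of the test function near $Z=0$. The vertex quadratic in $\Phi$ contributes a second-order differential operator, which belongs to this remainder. Equation~(\ref{unitarity}) fixes the anti-Hermitian part of the extension.

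Each Fourier component of $K$ is then a renormalized four-dimensional self-energy, with counterterms polynomial in $\hbar^{-1}$. Finally, we add a mass counterterm proportional to $\chi^2\varphi^\dagger\varphi$, chosen so that the physical mass in Minkowski spacetime is $1$.

Let $B=\Op(b)$ be a self-adjoint semiclassical pseudodifferential operator with principal symbol $b$, so that $[\Op(b),\Op(c)]=i\hbar\,\Op(\{b,c\})+O(\hbar^2)$. The quantum shift $\delta b_{\rm Q}$ is the second-order term in the outgoing expectation value of the second quantization of $B$, for a normalized incoming one-particle state $\psi$. The disconnected vacuum diagrams cancel by unitarity, and Wick's theorem gives
\[
\delta b_{\rm Q}=\la\psi,E[B]\psi\ra+2\,{\rm Re}\,\la B\psi,(i\Sigma+E_{\rm p})\psi\ra+{\rm tr}(BE_{\rm p}).
\]
Put $N=\frac12(\Sigma+\Sigma^\dagger)$. By Eq.~(\ref{unitarity}),
\begin{equation}\label{quantum}
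\delta b_{\rm Q}=\delta b_{\rm em}+\delta b_{\rm for}+{\rm Re}\,\la B\psi,E_{\rm p}\psi\ra+{\rm tr}(BE_{\rm p}),
\end{equation}
where
\begin{equation}
\delta b_{\rm em}=\la\psi,(E[B]-\tfrac12BE[1]-\tfrac12E[1]B)\psi\ra,\qquad
\delta b_{\rm for}=i\la\psi,[B,N]\psi\ra .
\end{equation}
This is the counterpart at finite $\hbar$ of the two-term formula of Refs.~\cite{HM1,HM2}.

\begin{theorem}
Take any of the couplings (\ref{couplings}), with states and renormalization as above. Every $\gamma_0\in\mathcal P$ has a neighborhood $\Omega$ with the following property. If $B$ and $\psi$ are microlocalized in a compact set $\Omega_0\subset\Omega$, then the last two terms of Eq.~(\ref{quantum}) are $O(\hbar^\infty)$, and
\begin{align}
\delta b_{\rm em}&=\la\psi,\Op(\delta b_{\rm rad})\psi\ra+O(\hbar),\label{em}\\
\delta b_{\rm for}&=\la\psi,\Op(\delta b_{\rm C})\psi\ra+O(\hbar\ln^2\hbar).\label{for}
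\end{align}
In particular, for a Gaussian wave packet of width $\hbar^{1/2}$ centered on $\gamma_0$,
\begin{equation}
\delta b_{\rm Q}=\delta b_{\rm cl}(\gamma_0)+O(\hbar\ln^2\hbar).
\end{equation}
\end{theorem}

To obtain the position shift, take $b$ equal to a position coordinate near $\gamma_0$. The next two sections prove Eqs.~(\ref{em}) and (\ref{for}).

\section{Contribution from Emission}

Cover the part of $\gamma_0$ in the support of $\chi$ by finitely many small patches. In each, choose a complete integral $S(x,\eta)$, $\eta\in\mathbb R^3$, of the Hamilton-Jacobi equation $(\nabla S-a)^2=-1$. It defines a velocity field $u=\nabla S-a$ and WKB modes
\begin{equation}
\psi_\eta=(2\pi\hbar)^{-3/2}(\hbar/2)^{1/2}A(x,\eta;\hbar)\,e^{iS(x,\eta)/\hbar}.
\end{equation}
Up to $O(\hbar)$, the amplitude satisfies
\begin{equation}\label{transport}
2u\cdot\nabla A+A\,\nabla\cdot u=0,\qquad |A|^2\,d{\rm vol}=d\tau\,d^3Y,\qquad Y=\partial_\eta S .
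\end{equation}

We use two standard facts~\cite{Micro}. For small $\Omega$, the $\psi_\eta$ form an orthonormal basis for the states microlocalized in $\Omega$, modulo $O(\hbar^\infty)$. Any two such bases are related by a microlocally unitary Fourier integral operator, which acts continuously on symbols and preserves principal symbols. Caustics therefore only force a change of basis. Since $\Delta^-$ is regular at positive frequency, $\Delta^+$ agrees there with the commutator function. Hence it equals $\int d^3\eta\,\psi_\eta(x)\bar\psi_\eta(y)$ microlocally in $\Omega$.

Write $S(x,\eta)-S(x,\eta')=(\eta-\eta')\cdot Y(x,\eta,\eta')$, which is Kuranishi's device. At $\eta'=\eta$ the level sets of $Y$ are the worldlines, so they are timelike curves throughout a small $\Omega$. Use $Y$ and a time $t$ as coordinates, with volume element $\mathcal J\,dt\,d^3Y$. For smooth $F(x,\eta)$ supported in the patch,
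\begin{equation}\label{kuranishi}
\frac2\hbar\int\bar\psi_{\eta'}F\psi_\eta
=\int\frac{d^3Y}{(2\pi\hbar)^3}\,e^{i(\eta-\eta')\cdot Y/\hbar}\int dt\,\mathcal J\,\bar A(\eta')\,F\,A(\eta).
\end{equation}
This is the kernel of a pseudodifferential operator with principal symbol $\int F\,d\tau$. In particular, $M[\Phi]$ has principal symbol $J(\Phi)$.

The kernel $W$ is singular, however, and quanta of arbitrarily high frequency must be controlled. Let $\Pi$ be a pseudodifferential cutoff microlocalized in $\Omega$ and equal to the identity near $\Omega_0$.

\begin{lemma}\label{loc}
Between states microlocalized in $\Omega_0$, $E_{\rm p}$ is $O(\hbar^\infty)$, and inserting $\Pi$ between the vertices of $E[1]$ changes it by $O(\hbar^\infty)$. The same holds if the kernels are multiplied by a smooth function of $(x,y)$.
\end{lemma}

\begin{proof}
The local Fourier transform of a lifted external state is concentrated at the covectors $np$, where $p=u+a+d\theta$. Each $p$ is null, has positive frequency, and satisfies $p(\partial_\theta)=1$. A kernel whose wavefront set avoids these covectors has matrix elements $O(\hbar^\infty)$.

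By the product rule for wavefront sets~\cite{Micro}, a singular covector of $\Delta^+W$ has the form $p'+k$. Here $p'$ comes from $\Delta^+$ and $k$ from $W$, and each is either zero or null with positive frequency. Moreover $k(\partial_\theta)=0$. A sum of two such covectors is null only if they are linearly dependent, so $p'+k=p$ forces $k=0$ and $p'=p$. Thus $\Delta^+$ contributes only microlocally on $\Omega_0$, where it agrees with the kernel of $\Pi$.

For $E_{\rm p}$ the covectors $p'$ and $k$ have negative frequency, and $p'+k=p$ is impossible.
\end{proof}

Since $B$ has trace norm $O(\hbar^{-3})$, the last two terms in Eq.~(\ref{quantum}) are $O(\hbar^\infty)$. From now on we may also replace $M$ by $\Pi M\Pi$.

\begin{lemma}\label{soft}
Let $D(x,y)$ be a distribution whose wavefront set contains only pairs of covectors that are null or zero. Then $\iint D(x,y)M(x)CM(y)$ is a pseudodifferential operator for $C=1$ and $C=B$. The symbol calculus, including its remainder estimates, may be applied under the integral, with $J(x)$ as the principal symbol of $M(x)$.
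\end{lemma}

\begin{proof}
Localize $x$ and $y$ in two patches and Fourier transform $D$. The operator becomes $\int dk\,dk'\,\hat D(k,k')M_kCM_{k'}$, where $M_k$ is $M$ evaluated on $e^{ik\cdot x}$ times a cutoff.

By Eq.~(\ref{kuranishi}), every symbol seminorm of $M_k$ is polynomially bounded in $k$, uniformly in $\hbar$. If the patch and $\Omega$ are small, then $|\partial_t(k\cdot x)|\ge c|k|$ at fixed $Y$ for all $k$ in a conic neighborhood of the null cone. For these $k$, repeated integration by parts in $t$ shows that every seminorm decays faster than any power of $|k|$.

The function $\hat D$ is polynomially bounded, and it decays rapidly outside a conic neighborhood of the singular directions of $D$. Inside that neighborhood the larger of $k$ and $k'$ is nearly null, so the corresponding vertex decays rapidly. The integral therefore converges absolutely in every symbol seminorm, uniformly in $\hbar$. So do the integrals of the remainders, which are bounded by products of such seminorms.
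\end{proof}

The operator in $\delta b_{\rm em}$ can be written as
\begin{equation}
\frac1{2\hbar}\iint W(x,y)\Big(M(x)[B,M(y)]-[B,M(x)]M(y)\Big).
\end{equation}
By Lemma~\ref{soft} and Eq.~(\ref{Wid}), its symbol is, up to $O(\hbar)$,
\begin{equation}
\frac i2\iint\{b,J(x)\}\big[W(y,x)-W(x,y)\big]J(y)=-\{b,J\}\cdot G_{\rm rad}\cdot J .
\end{equation}
This proves Eq.~(\ref{em}). The state-dependent, symmetric part of $W$ has dropped out.

\section{Contribution from Forward Scattering}

Choose a smooth function $\zeta(x,y)$ that equals $1$ near the diagonal and is supported in a thin neighborhood of it. Split $K$ into $(1-\zeta)K$ and $\zeta K$. For the worldline through $x=z(\tau)$, define
\begin{equation}
\mathcal D(s)=(\chi j)(\tau)\cdot G_F\big(z(\tau),z(\tau-s)\big)\cdot(\chi j)(\tau-s),\qquad s>0 .
\end{equation}

In $(1-\zeta)K$, a fine partition of unity leaves only pairs of patches around distinct points of $\gamma_0$. These patches are chronologically ordered. If $x$ is earlier than $y$, then $\Delta^FG_F=i\Delta^-(x,y)W(y,x)$, which is negligible by Lemma~\ref{loc}. If $x$ is later, then $\Delta^FG_F=i\Delta^+W$, and both lemmas apply. This part of $\hbar\Sigma$ therefore has the symbol
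\begin{equation}\label{far}
\int d\tau\int_0^\infty ds\,(1-\zeta)\mathcal D(s)+O(\hbar).
\end{equation}

The part $\zeta K$ contains the ultraviolet divergence. Along the worldline, Eq.~(\ref{Hform}) gives
\begin{equation}\label{Dexp}
\mathcal D(s)=d_2\,\frac{\chi^2}{s^2}+d_1\,\frac{u\cdot\nabla\chi^2}{s}+O(|\ln s|),
\end{equation}
with constants $d_1$ and $d_2$. We write ${\rm f.p.}$ for the Hadamard finite part at $s=0$.

\begin{lemma}\label{near}
Before the mass counterterm is added,
\begin{equation}\label{neareq}
\zeta K\psi_\eta=\frac2{\hbar^3}\left[\frac{c_0}{\hbar}\chi^2+c_1\,u\cdot\nabla\chi^2+c_2\,\chi^2\,\nabla\cdot u
+{\rm f.p.}\!\int_0^\infty ds\,\zeta\mathcal D(s)+O(\hbar\ln^2\hbar)\right]\psi_\eta .
\end{equation}
The $c_i$ are polynomials of degree at most one in $\ln\hbar$. They do not depend on the background, the states, $\chi$ or $S$. The error estimate holds for all derivatives in $x$ and $\eta$.
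\end{lemma}

\begin{proof}
On the support of $\zeta$, the lifted $\Delta^F$ is smooth unless $\vartheta$ is small. Where it is smooth, the singular covectors of $K$ annihilate $\partial_\theta$, and the contribution is $O(\hbar^\infty)$. We may therefore cut $K$ off to small $Z$. We absorb this cutoff, $\zeta$ and the volume element into $K$.

After removing the normalization and the phase at $X$, we must evaluate $\int d^5Z\,K\,A\,e^{i\Theta/\hbar}$. The phase $\Theta$ is the increment of $\theta+S$, namely
\begin{equation}
\Theta(Z)=\vartheta+u\cdot w+\tfrac12w^\mu w^\nu\nabla_\mu u_\nu+O(|Z|^3).
\end{equation}
Its gradient is null for $\hat g$. Let $\rho$ be a compactly supported smooth function of $w^2+2(u\cdot w)^2+\vartheta^2$, equal to $1$ near zero, and put $\beta=-Z\cdot\partial_Z\rho$. For a small fixed $r_0$ we have, on the support of $K$,
\begin{equation}\label{partition}
1=\rho(Z/\hbar)+\int_\hbar^{r_0}\frac{dr}r\,\beta(Z/r).
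\end{equation}
This separation of scales replaces the cutoff on the virtual-photon momentum used in Refs.~\cite{HM1,HM2}.

We call an expression \emph{local} if it has the form $\hbar^{-4}L_0+\hbar^{-3}L_1$, where $L_0$ is a multiple of $\chi^2A$ and $L_1$ is linear in
\begin{equation}\label{data}
\chi A\,\nabla\chi,\qquad \chi^2A\,da,\qquad \chi^2\nabla A,\qquad \chi^2A\,\nabla_{(\mu}u_{\nu)} .
\end{equation}
The coefficients must be universal Lorentz-covariant functions of $u$, at most linear in $\ln\hbar$.

\emph{The inner region.} In the first term of Eq.~(\ref{partition}), rescale $Z$ by $\hbar$. Use Eq.~(\ref{scaling}), and Taylor expand $A$ and $\Theta$. The result is a local expression plus $O(\hbar^{-2}\ln^2\hbar)$.

\emph{A single scale.} The term containing $\beta(Z/r)$ equals $r^{-4}I(r,r/\hbar)$, where
\begin{equation}
I(r,\lambda)=\int d^5Z\;r^9K(X,rZ)\,\beta(Z)\,A(rw)\,e^{i\lambda\Theta_r(Z)},\qquad \Theta_r(Z)=\Theta(rZ)/r .
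\end{equation}
The origin is not in the support of $\beta$. By Eq.~(\ref{Hform}), $r^9K(X,rZ)$ is there a smooth family of distributions for $0\le r\le r_0$, plus $r^2\ln r$ times another such family. It is built from $\Gamma_r=\Gamma(rZ)/r^2=w^2+\vartheta^2+O(r^2)$ and $\sigma=w^2$.

For $w\ne0$, its singular covectors have the form $\alpha\,d\Gamma_r+\alpha'd\sigma$ with $\alpha,\alpha'\ge0$. Each term occurs only on its own light cone, and the two terms are null with the same time orientation. At $w=0$ the singular covectors annihilate $\partial_\vartheta$. Now $d\Theta_r$ is null and $\partial_\vartheta\Theta_r=1$. As in Lemma~\ref{loc}, $-d\Theta_r$ can be a singular covector only if $\alpha'=0$ and $-d\Theta_r=\alpha\,d\Gamma_r$.

This happens only on the past-directed integral curve $Z(s)=-s(u,1)+O(s^2)$ of $\nabla\Theta$, which is the lift of $z(\tau-s)$. The rest of the integration region contributes $O(\lambda^{-\infty})$, uniformly in $r$. Near this curve $x$ and $y$ are timelike separated, so $G_F$ is smooth.

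Write $(\Gamma_r+i0)^{-3/2}$ as a constant times $\lambda^{3/2}\int_0^\infty d\alpha\,\alpha^{1/2}e^{i\lambda\alpha\Gamma_r}$. Away from a compact range of $\alpha>0$ the phase $\alpha\Gamma_r+\Theta_r$ is nonstationary. Within that range its Hessian in $Z$ is that of $\alpha(w^2+\vartheta^2)$ up to $O(r)$, and so is nondegenerate. The critical point lies on the curve $Z(s)$, where $\Gamma_r=\Theta_r=0$.

The critical value therefore vanishes for all $\alpha$, $r$, $x$ and $\eta$. The stationary-phase expansion is then nonoscillatory and can be differentiated in these parameters. Its leading power is $\lambda^{3/2}\lambda^{-5/2}\lambda^4=\lambda^3$, where the last factor comes from the four derivatives in the vertices. Taylor expanding the subleading part in $r$, we obtain for $\lambda\ge1$
\begin{equation}\label{Iexp}
I(r,\lambda)=\lambda^3I_*(r)+I_0(\lambda)+rI_1(\lambda)+O\big(r^2(1+|\ln r|)\lambda^2\big),\qquad I_0,\,I_1=O(\lambda^2).
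\end{equation}
Here $I_0$ is a multiple of $\chi^2A$, and $I_1$ is linear in the quantities (\ref{data}).

To identify $I_*$, note from Eq.~(\ref{kuranishi}) that $\Delta^+$ maps $F\psi_\eta$ to $\frac\hbar2\psi_\eta\int F\,d\tau$ at leading order. Each vertex supplies a factor $-2\hbar^{-2}\chi j$. Hence
\begin{equation}\label{Istar}
\frac{I_*(r)}r=2A(x)\int_0^\infty ds\,\beta\big(Z(s)/r\big)\,\zeta\mathcal D(s)+O(\hbar).
\end{equation}
The error arises because $A$ obeys Eq.~(\ref{transport}) only up to $O(\hbar)$. This gives a relative error $O(\hbar r)$ in a quantity of size $r^{-1}$.

\emph{The sum over scales.} Integrate $r^{-5}I(r,r/\hbar)$ from $\hbar$ to $r_0$. The terms $I_0$ and $I_1$ give
\begin{equation}
\hbar^{-4}\int_1^\infty d\lambda\,\lambda^{-5}I_0(\lambda)+\hbar^{-3}\int_1^\infty d\lambda\,\lambda^{-4}I_1(\lambda)+O(\hbar^{-2}).
\end{equation}
Both integrals converge, and their sum is local. The remainder in Eq.~(\ref{Iexp}) gives at most a constant times
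\[
\hbar^{-2}\int_\hbar^{r_0}\frac{dr}r\,(1+|\ln r|)=O(\hbar^{-2}\ln^2\hbar).
\]
By Eqs.~(\ref{partition}) and (\ref{Istar}), the term $I_*$ gives
\begin{equation}
\frac{2A}{\hbar^3}\int_0^\infty ds\,\big[1-\rho\big(Z(s)/\hbar\big)\big]\zeta\mathcal D(s)+O(\hbar^{-2}\ln\hbar).
\end{equation}
Insert Eq.~(\ref{Dexp}), and note that the $s^2$ term of $Z(s)$ is the acceleration, which is linear in $da$. The result is $2A\hbar^{-3}\,{\rm f.p.}\int ds\,\zeta\mathcal D$, plus a local expression, plus $O(\hbar^{-2}\ln\hbar)$.

\emph{The local terms.} The total $L_1$ is a Lorentz scalar that is built from $u$ and is linear in the quantities (\ref{data}). No such scalar can be formed from the antisymmetric tensor $da$. Also $u^\mu u^\nu\nabla_\mu u_\nu=0$, and Eq.~(\ref{transport}) eliminates $u\cdot\nabla A$. Only $A\,u\cdot\nabla\chi^2$ and $A\chi^2\nabla\cdot u$ remain, which proves Eq.~(\ref{neareq}).
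\end{proof}

Now insert Eq.~(\ref{neareq}) into Eq.~(\ref{Sigma}), and apply Eq.~(\ref{kuranishi}) with a partition of unity in $x$. The term containing $c_1$ is a total derivative along the worldline, so it drops out of the principal symbol.

The term containing $c_2$ contributes $c_2\int d\tau\,\chi^2\nabla\cdot u$. Consider Minkowski spacetime with $a=0$ and $\chi$ of small support. This integral vanishes if $S$ describes plane waves, and it is positive if $S$ describes spherical waves diverging from points in the past. The operator $\Sigma$ and all the other terms do not depend on this choice. Hence $c_2=0$ in Minkowski spacetime and, since $c_2$ is universal, on every background.

Adding Eq.~(\ref{far}), we find
\begin{equation}\label{Sigmafinal}
\hbar\Sigma=\frac{c_0}{\hbar}\,Q+\Op\left(\int d\tau\;{\rm f.p.}\!\int_0^\infty ds\,\mathcal D(s)\right)+O(\hbar\ln^2\hbar),
\end{equation}
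where the error is measured in symbol seminorms. The operator $Q$ is given exactly by the left-hand side of Eq.~(\ref{kuranishi}) with $F=\chi^2$. It is self-adjoint, and it is the operator produced by a mass counterterm. Thus ${\rm Re}\,c_0$ is the mass shift. It has the same value as in Minkowski spacetime, so the counterterm removes it exactly. The imaginary part of $c_0$ does not contribute to $N$.

For $s>0$ the two points in $\mathcal D(s)$ are chronologically related, so ${\rm Re}\,G_F=G_{\rm sym}=G_{\rm C}$ there. In particular ${\rm Re}\,\mathcal D$ is smooth up to $s=0$ and needs no finite part. By the symmetry of $G_{\rm C}$, the integral over $\tau>\tau'$ is half of the full double integral. The Hermitian part of Eq.~(\ref{Sigmafinal}) is therefore
\begin{equation}
\hbar N=\Op\left(\tfrac12J\cdot G_{\rm C}\cdot J\right)+O(\hbar\ln^2\hbar)=\Op(\mathcal N)+O(\hbar\ln^2\hbar).
\end{equation}
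It follows that
\begin{equation}
i[B,N]=-\Op(\{b,\mathcal N\})+O(\hbar\ln^2\hbar).
\end{equation}
By Eq.~(\ref{parts}) this is Eq.~(\ref{for}), and the theorem is proved.

In Minkowski spacetime $G_{\rm C}=0$, and we recover the conclusion of Ref.~\cite{HM2} that emission supplies the whole force. In curved spacetime this is no longer true. Emission gives the local terms of Eq.~(\ref{DBHforce}) and half the difference between the retarded and advanced tails, while the loop gives half their sum. A purely conservative force, such as the repulsion of a static charge by a Schwarzschild black hole~\cite{SW}, belongs entirely to the loop.

\section{Summary}

We have shown that, at second order in the coupling, renormalized quantum field theory reproduces the scalar self-force and the forces (\ref{DBHforce}) and (\ref{Mforce}) as $\hbar\to0$. The background may be any globally hyperbolic spacetime, Ricci flat in the gravitational case, and neither caustics nor returning null geodesics are excluded. The limit does not depend on the Hadamard states or on the covariant renormalization scheme, once the mass is fixed.

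In the decomposition (\ref{decomp}), $G_{\rm rad}$ comes from emission and $G_{\rm C}$ from renormalized forward scattering, while mass renormalization takes the place of the subtraction of $G_{\rm S}$. The self-energy produces no other effect of order $\hbar^{-1}$ or $\hbar^0$. This answers the question raised in Ref.~\cite{HW} for the motion of the particle in its mean background.

The result concerns a spinless particle and a switching function held fixed as $\hbar\to0$. We have not treated higher orders in the coupling. For a general spacetime, moving the switch-on to the infinite past requires convergence of the tail integral, just as it does in the classical theory.

\end{document}
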